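\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\rx}{{\sf Rx}}
\newcommand{\tr}{{\sf T}}
\newcommand{\p}{\pmb}
\newcommand{\xb}{\pmb{x}}
\newcommand{\cb}{\pmb{c}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newtcolorbox{mainbox}{colback=white,boxsep=3pt,left=2pt,right=2pt,top=2pt,bottom=2pt}

\title{The Limiting Locality-Rate Trade-off\\ in Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index code has \emph{locality} $r$ if each receiver reads at most $r$ coded symbols per decoded message symbol. At $r=1$ the optimal broadcast rate is known to be the fractional chromatic number $\chi_f$ of the interference graph. We determine how far the rate can fall below $\chi_f$ when $r>1$ and $\chi_f$ is large. Every index code of rate $\beta$, linear or not, for every single unicast problem, satisfies $1/r+1/\beta\le 1+2/\chi_f$. This bound is asymptotically exact: we give explicit problems with $\chi_f\to\infty$ whose optimal trade-offs converge to $\beta=\max\{r/(r-1),2\}$ at every $r>1$. Achievability rests on a construction, based on Reed--Muller codes, that reduces the locality of an arbitrary linear index code. In particular, a problem of minrank $\kappa$ over any finite field has codes of locality $1+\eta$ and rate $O((\kappa^2/\eta)^{\kappa-1})$, whatever the field size and the number $N$ of receivers. Consequently, there are problems that need rate $N^{1-\epsilon}$ at locality one, but only bounded rate at every fixed locality greater than one.
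\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} index coding~\cite{BiK,BBJK}, a server broadcasts one codeword to receivers that each want one message and already hold some of the others. A short codeword saves channel uses, but a receiver may have to read all of it to recover a much shorter message. Two costs therefore compete. The \emph{broadcast rate} $\beta$ counts the symbols sent, and the \emph{locality} $r$ counts the symbols read by a receiver, both per message symbol.

Haviv and Langberg~\cite{HaL} introduced local decodability for index codes and studied scalar linear codes on random graphs. Karmoose \emph{et al.}~\cite{KSCF} showed how to reduce the locality of binary scalar linear codes. Natarajan, Krishnan, Lalitha and Dau~\cite{NKLD} defined the optimal trade-off $\beta_G^*(r)$ of a side information graph $G$, taken over all codes and all message lengths. They proved that $\beta_G^*(1)$ is the fractional chromatic number $\chi_f$ of the interference graph. They also found the full curve for the directed $3$-cycle, and its linear analogues for longer cycles and for problems of large minrank. Unit locality was studied further in~\cite{JoN}.

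The concluding section of~\cite{NKLD} asks for stronger converses and constructions for general problems. The basic question is whether the unit-locality result is robust. Without a locality constraint, a problem can have rate $3$ while $\chi_f$ is of order $N^{1/4}$~\cite{BKL}. With locality $r<2$, however, time sharing among scalar linear codes cannot go below rate $(2-r)\chi_f$, and this covers all the constructions in~\cite{NKLD} (see Remark~\ref{rem:scalar}). One might therefore expect the optimal rate to remain comparable to $\chi_f$ when $r$ is close to one. We show that this is false, and we find the exact law that holds in its place.

\subsection*{Contributions}

Our main result, Theorem~\ref{thm:limit}, states that for every $r>1$
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \inf_{G:\,\chi_f\ge t}\ \beta_G^*(r)=\max\Big\{\frac{r}{r-1},\,2\Big\},
\end{equation}
and that one explicit sequence of problems attains this limit at all $r>1$. For example, suppose that receivers may read $1\%$ more symbols than they decode. Every fixed rate below $101$ then forces $\chi_f$ to be bounded, while every rate above $101$ is achievable on problems with arbitrarily large $\chi_f$.

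Section~\ref{sec:model} fixes the model. Section~\ref{sec:converse} proves an inequality between $\beta$, $r$ and $\chi_f$ that holds for all problems and all codes; its case $r=1$ is the converse of~\cite[Theorem~1]{NKLD}. Section~\ref{sec:construction} shows how to bring the locality of any linear index code close to one, at a rate that does not depend on $N$. Section~\ref{sec:limit} combines these two results to prove~\eqref{eq:main}. Section~\ref{sec:gap} shows that the drop in rate just beyond $r=1$ can be a factor $N^{1-\epsilon}$. The main statements appear in boxes.

The converse uses the classical principal partition of a submodular function~\cite{Fuj,Nar}. The construction is a form of interference alignment, a viewpoint developed for index coding in~\cite{MCJ}. Here the aligned interference lies in a Reed--Muller code on each affine subspace that the receiver reads.

\emph{Notation:} We write $[N]=\{1,\dots,N\}$ and $(a)^+=\max\{a,0\}$. Vectors and matrices are bold, and $\tr$ denotes transposition. A set used as a subscript selects the corresponding components.

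\section{System Model \& Preliminaries}\label{sec:model}

\subsection{Locally Decodable Index Codes}

We use the model of~\cite{NKLD}. There are $N$ messages $\xb_1,\dots,\xb_N\in\mathcal{A}^M$ over a finite alphabet with $|\mathcal{A}|\ge2$. Receiver $\rx_i$ wants $\xb_i$ and knows $\xb_j$ for $j\in K_i\subseteq[N]\setminus\{i\}$. The sets $K_i$ are the out-neighborhoods of the side information graph $G$. We say that \emph{$j$ interferes with $i$} if $j\notin K_i\cup\{i\}$.

An index code maps the messages to a codeword $\cb\in\mathcal{A}^\ell$ and specifies sets $R_i\subseteq[\ell]$ such that $\cb_{R_i}$ and $\xb_{K_i}$ determine $\xb_i$. Its rate is $\ell/M$ and its locality is $\max_i|R_i|/M$. For $r\ge1$, let $\beta_G^*(r)$ be the infimum of the rates of codes with locality at most $r$, over all alphabets and message lengths. If some $j$ interferes with some $i$, then every code has rate at least $2$, by the acyclic subgraph bound~\cite{BBJK}.

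The \emph{interference graph} joins $i$ and $j$ when at least one of them interferes with the other. We denote its fractional chromatic number by $\chi_f$, so that $\beta_G^*(1)=\chi_f$ by~\cite[Theorem~1]{NKLD}. We need two standard facts.
\begin{itemize}
\item[(F1)] If a random independent set contains each vertex with probability at least $p$, then $p\le1/\chi_f$.
\item[(F2)] If all independent sets have size at most $\alpha$, then $\chi_f\ge N/\alpha$.
\end{itemize}

\subsection{Linear Index Codes}

A linear code over $\Fb_q$ with message length $m$ and codelength $n$ sends $\sum_j\p{U}_j\xb_j$, where $\p{U}_j\in\Fb_q^{n\times m}$. It is valid, with no locality constraint, exactly when there are matrices $\p{V}_i\in\Fb_q^{n\times m}$ with
\begin{equation}\label{eq:linear}
\p{V}_i^\tr\p{U}_i=\p{I},\quad \p{V}_i^\tr\p{U}_j=\p{0}\ \text{ if $j$ interferes with $i$};
\end{equation}
see~\cite[Theorem~2]{NKLD}. The least $n$ for which this is possible with $m=1$ is the \emph{minrank} of $G$ over $\Fb_q$. Condition~\eqref{eq:linear} remains true over every extension of $\Fb_q$.

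\section{A Converse for All Index Codes}\label{sec:converse}

\begin{mainbox}
\begin{theorem}\label{thm:converse}
Consider any index code for $G$, possibly non-linear, with rate $\beta$ and locality at most $r$. If $\beta\le\chi_f$, then
\begin{equation}\label{eq:converse}
\Big(1-\frac{\beta}{\chi_f}\Big)\Big(r-\frac{\beta}{\chi_f}\Big)\le(r-1)\beta .
\end{equation}
Consequently, for every $G$ and every $r\ge1$,
\begin{equation}\label{eq:converse2}
\beta_G^*(r)\ge\frac{r}{r-1+(r+1)/\chi_f}.
\end{equation}
\end{theorem}
\end{mainbox}

Inequality~\eqref{eq:converse2} implies $1/r+1/\beta\le1+2/\chi_f$. Inequality~\eqref{eq:converse} implies $\beta\ge\chi_f(1-\sqrt{(r-1)\chi_f})$, so fractional coloring is nearly optimal while $r-1$ is much smaller than $1/\chi_f$.

The idea is as follows. Interference occupies at most a fraction $1-1/r$ of the symbols that a receiver reads. The desired message is spread over at most $\ell$ symbols, so its density is at least $1/\beta$. If $1/\beta>1-1/r$, there should be symbols at which the desired message is denser than the interference, and we will use these symbols as the colors of the receiver. The next lemma supplies a suitable notion of density at a single symbol.

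\subsection{Levels of a Submodular Function}

Call a function $g$ on the subsets of a finite set $\Omega$ \emph{admissible} if it is submodular, $g(\emptyset)=0$, and $0\le g(S\cup\{k\})-g(S)\le1$ for all $S$ and $k$. For $\lambda\in[0,1]$, submodularity shows that the minimizers of $g(S)-\lambda|S|$ are closed under union. Let $S_g(\lambda)$ be the largest minimizer. Note that $S_g(1)=\Omega$. The following properties belong to the theory of principal partitions~\cite{Fuj,Nar}; we include the short proof.

\begin{lemma}\label{lem:levels}
Let $g$ be admissible on $\Omega$.

(i) Let $g'$ be admissible on $\Omega'\subseteq\Omega$, and suppose that
\[
g(A\cup B)-g(A)\le g'(B)-g'(A\cap B)
\]
for all $A\subseteq\Omega$ and $B\subseteq\Omega'$. Then $S_{g'}(\lambda')\subseteq S_g(\lambda)$ whenever $\lambda'\le\lambda$.

(ii) There are \emph{levels} $t_k\in[0,1]$, $k\in\Omega$, such that for every $\lambda\in[0,1]$ we have $t_k\le\lambda$ if $k\in S_g(\lambda)$, $t_k\ge\lambda$ if $k\notin S_g(\lambda)$, and
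\[
g(S_g(\lambda))=\sum_{k\in S_g(\lambda)}t_k .
\]
\end{lemma}
\begin{proof}
(i) Put $A=S_g(\lambda)$ and $B=S_{g'}(\lambda')$. Since $B$ is a minimizer, $g'(B)-g'(A\cap B)\le\lambda'|B\setminus A|$. Hence $g(A\cup B)-g(A)\le\lambda|B\setminus A|$. Thus $A\cup B$ also minimizes $g(S)-\lambda|S|$, and so $B\subseteq A$.

(ii) By (i) with $g'=g$, the sets $S_g(\lambda)$ increase with $\lambda$. Put $t_k=\inf\{\lambda: k\in S_g(\lambda)\}$; the two inequalities follow. The function $\varphi(\lambda)=\min_S(g(S)-\lambda|S|)$ is continuous and piecewise linear, with $\varphi(0)=0$. The line $\mu\mapsto g(S_g(\lambda))-\mu|S_g(\lambda)|$ lies above $\varphi$ and touches it at $\lambda$. So $\varphi'(\lambda)=-|S_g(\lambda)|$ at all but finitely many points. Integration gives
\[
\varphi(\lambda)=-\sum_{k\in\Omega}(\lambda-t_k)^+=-\sum_{k\in S_g(\lambda)}(\lambda-t_k).
\]
Now add $\lambda|S_g(\lambda)|$ to both sides.
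\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Let the messages be independent and uniform, take entropies to base $|\mathcal{A}|$, and put $\eta=r-1$. For each $i$ define
\begin{align*}
f_i(S)&=H(\cb_S\,|\,\xb_{[N]\setminus\{i\}}), && S\subseteq[\ell],\\
h_i(S)&=H(\cb_S\,|\,\xb_i,\xb_{K_i}), && S\subseteq R_i .
\end{align*}
Both functions are admissible. The first measures the contribution of $\xb_i$ to the codeword, and the second measures the interference at $\rx_i$. For $\lambda\in[0,1]$, the colors of $\rx_i$ will be
\[
C_i(\lambda)=S_{h_i}(\lambda)\setminus S_{f_i}(\lambda).
\]

\begin{lemma}\label{lem:disjoint}
If $j$ interferes with $i$, then $C_i(\lambda)\cap C_j(\lambda)=\emptyset$.
\end{lemma}
\begin{proof}
We have $K_i\cup\{i\}\subseteq[N]\setminus\{j\}$. Hence, for $A\subseteq[\ell]$ and $B\subseteq R_i$,
\begin{align*}
f_j(A\cup B)-f_j(A)&=H(\cb_B\,|\,\cb_A,\xb_{[N]\setminus\{j\}})\\
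&\le H(\cb_B\,|\,\cb_{A\cap B},\xb_i,\xb_{K_i})\\
&=h_i(B)-h_i(A\cap B).
\end{align*}
Lemma~\ref{lem:levels}(i) gives $C_i(\lambda)\subseteq S_{h_i}(\lambda)\subseteq S_{f_j}(\lambda)$, and the last set is disjoint from $C_j(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $0<a\le1$ and $\lambda=\min\{1,a/\xi\}$, where $\xi$ is uniform on $(0,1)$. For every $i$,
\[
\mathbb{E}\,|C_i(\lambda)|\ge M\Big(1-a\beta-\eta\,\frac{(1-a)^2}{4a}\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma_k$, $k\in[\ell]$, be the levels of $f_i$, and let $\tau_k$, $k\in R_i$, be those of $h_i$. Decodability gives $I(\xb_i;\cb_{R_i}|\xb_{K_i})=M$. Therefore
\begin{equation}\label{eq:tau}
\sum_{k\in R_i}\tau_k=h_i(R_i)=H(\cb_{R_i}|\xb_{K_i})-M\le\eta M .
\end{equation}

Fix $\lambda$ and write $D=S_{f_i}(\lambda)$ and $E=S_{h_i}(\lambda)$. By the chain rule,
\[
M=I(\xb_i;\cb_E|\xb_{K_i})+I(\xb_i;\cb_{R_i\setminus E}|\cb_E,\xb_{K_i}).
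\]
Since the messages are independent, the first term is at most
\[
I(\xb_i;\cb_E|\xb_{[N]\setminus\{i\}})=f_i(E)\le f_i(D)+|E\setminus D|.
\]
The second term is at most $|R_i\setminus E|-(h_i(R_i)-h_i(E))$. Expressing these quantities through the levels, we obtain
\begin{equation}\label{eq:key}
M\le|C_i(\lambda)|+\sum_{k\in D}\sigma_k+\sum_{k\in R_i\setminus E}(1-\tau_k).
\end{equation}

Now average over $\lambda$. If $k\in D$ then $\lambda\ge\sigma_k$, and $\sigma_k\Pr[\lambda\ge\sigma_k]\le a$. So the first sum in~\eqref{eq:key} has mean at most $a\ell=a\beta M$.

If $k\in R_i\setminus E$ then $\lambda<1$ and $\lambda\le\tau_k$, so $a/\xi\le\tau_k$. This is impossible when $\tau_k=0$, and otherwise has probability $(1-a/\tau_k)^+$. The quadratic $(w-1)(1-aw)$ has maximum $(1-a)^2/(4a)$. Taking $w=1/\tau_k$ gives
\[
(1-\tau_k)\Big(1-\frac{a}{\tau_k}\Big)^+\le\tau_k\,\frac{(1-a)^2}{4a}.
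\]
By~\eqref{eq:tau}, the second sum in~\eqref{eq:key} has mean at most $\eta M(1-a)^2/(4a)$.
\end{proof}

Choose $\lambda$ as in Lemma~\ref{lem:size} and, independently, a uniform $k\in[\ell]$. By Lemma~\ref{lem:disjoint}, the set $\{i: k\in C_i(\lambda)\}$ is independent in the interference graph. It contains $i$ with probability $\mathbb{E}|C_i(\lambda)|/\ell$. Put $z=1-\beta/\chi_f$. Fact (F1) and Lemma~\ref{lem:size} give
\begin{equation}\label{eq:z}
z\le a\beta+\eta\,\frac{(1-a)^2}{4a}\qquad\text{for all }0<a\le1 .
\end{equation}
If $z=0$, then~\eqref{eq:converse} is trivial, so suppose $z>0$. Then $\eta>0$, since otherwise we could let $a\to0$ in~\eqref{eq:z}. With $a=\eta/(2z+\eta)$, inequality~\eqref{eq:z} becomes $z(2z+\eta)\le\eta\beta+z^2$. This is $z(z+\eta)\le\eta\beta$, which is~\eqref{eq:converse}.

Expanding~\eqref{eq:converse} and dropping the term $(\beta/\chi_f)^2$ gives
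\[
r\le(r-1)\beta+(r+1)\beta/\chi_f .
\]
This also holds when $\beta>\chi_f$, and~\eqref{eq:converse2} follows. \hfill\IEEEQED

\section{Reducing the Locality of a Linear Index Code}\label{sec:construction}

For integers $s,d\ge0$ and a prime power $q$, define
\[
\rho_s(d)=\Pr[\xi_1+\dots+\xi_s\le d],
\]
where $\xi_1,\dots,\xi_s$ are independent and uniform on $\{0,\dots,q-1\}$. This is the rate of the $q$-ary Reed--Muller code of degree $d$ in $s$ variables.

\begin{mainbox}
\begin{theorem}\label{thm:construction}
Suppose that $G$ has a linear index code over $\Fb_q$ with message length $m$, codelength $n$ and rate $\beta_0=n/m$. For every integer $d\ge0$, $G$ has a linear index code over $\Fb_q$ with locality and rate
\[
r=1+(\beta_0-1)\,\rho_m(d),\qquad \beta=\frac{r}{\rho_{n-m}(d)} .
\]
\end{theorem}
\end{mainbox}

We run the given code once for every point of $\Fb_q^n$, after encoding each message as a function on this space. The encoding has two effects at each receiver. Its own message is determined by a small set of points, and on that set the interference is highly redundant. The output at each point can then be compressed to little more than the size of the desired signal.

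\subsection{Reed--Muller Codes}

Let $\Fb$ be a finite extension of $\Fb_q$, and let $\mathcal{L}$ be an $s$-dimensional subspace of $\Fb_q^n$. A function from a coset of $\mathcal{L}$ to $\Fb$ has \emph{low degree} if it is given by a polynomial of total degree at most $d$ in affine coordinates. This property does not depend on the coordinates. It is preserved by translation and by restriction to a smaller affine subspace.

The monomials of total degree at most $d$ with all exponents below $q$ form a basis of the low-degree functions on $\mathcal{L}$. This space therefore has dimension $\rho_s(d)q^s$. It has an \emph{information set}, that is, a set $T\subseteq\mathcal{L}$ of $\rho_s(d)q^s$ points whose values determine the function. Since the basis is defined over $\Fb_q$, the same $T$ works for every $\Fb$. For every $\p{v}\in\Fb_q^n$, the translate $\p{v}+T$ is an information set for $\p{v}+\mathcal{L}$.

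\subsection{Proof of Theorem~\ref{thm:construction}}

Write $\rho_s=\rho_s(d)$ and take $\p{U}_j,\p{V}_i$ as in~\eqref{eq:linear}. Let $\Vc_i\subseteq\Fb_q^n$ be the column space of $\p{V}_i$, and let $\Hc_j\subseteq\Fb_q^n$ be the null space of $\p{U}_j^\tr$. Their dimensions are $m$ and $n-m$. By~\eqref{eq:linear},
\begin{equation}\label{eq:geometry}
\Vc_i\oplus\Hc_i=\Fb_q^n,\quad \Vc_i\subseteq\Hc_j\ \text{ if $j$ interferes with $i$}.
\end{equation}
Put
\[
b=q^m,\qquad t=mb+(n-m)\rho_m b .
\]
Both are integers. The field $\Fb$ will be chosen at the end.

\subsubsection*{Encoding}
Message $j$ is a function $\p{X}_j:\Fb_q^n\to\Fb^{m\times b}$, each entry of which has low degree on every coset of $\Hc_j$. Different cosets may use different polynomials. These functions form a vector space over $\Fb$ of dimension
\[
M=mb\,\rho_{n-m}\,q^n .
\]
For every point $\p{p}\in\Fb_q^n$ the server sends the $t$ symbols
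\[
\Phi_{\p{p}}\Big(\sum_{j\in[N]}\p{U}_j\p{X}_j(\p{p})\Big),
\]
where $\Phi_{\p{p}}:\Fb^{n\times b}\to\Fb^t$ is a linear map to be chosen. The codelength is $\ell=tq^n$.

\subsubsection*{Queries}
Let $T_i\subseteq\Hc_i$ be an information set for $\Hc_i$, and put $Q_i=T_i+\Vc_i$. By~\eqref{eq:geometry}, $Q_i$ is a disjoint union of $|T_i|$ cosets of $\Vc_i$, so $|Q_i|=\rho_{n-m}q^n$. Each coset of $\Hc_i$ equals $\p{v}+\Hc_i$ for some $\p{v}\in\Vc_i$, and it meets $Q_i$ in the information set $\p{v}+T_i$. Hence the values of $\p{X}_i$ on $Q_i$ determine $\p{X}_i$.

Receiver $\rx_i$ reads the symbols belonging to the points of $Q_i$. The locality and the rate are then as claimed:
\[
\frac{t|Q_i|}{M}=\frac{t}{mb}=r,\qquad \frac{tq^n}{M}=\frac{r}{\rho_{n-m}} .
\]

\subsubsection*{Decoding}
Let $\Wc_i$ be the space of functions $\p{W}:Q_i\to\Fb^{n\times b}$ of the form $\p{W}=\p{U}_i\p{X}+\p{Y}$, where
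\begin{itemize}
\item $\p{X}:Q_i\to\Fb^{m\times b}$ is arbitrary;
\item $\p{V}_i^\tr\p{Y}(\p{p})=\p{0}$ for all $\p{p}\in Q_i$, and each entry of $\p{Y}$ has low degree on every coset of $\Vc_i$ in $Q_i$.
\end{itemize}
The decomposition is unique, because $\p{X}=\p{V}_i^\tr\p{W}$. The null space of $\p{V}_i^\tr$ has dimension $n-m$, so
\begin{equation}\label{eq:dimension}
\dim\Wc_i=mb|Q_i|+(n-m)b\rho_m|Q_i|=t|Q_i| .
\end{equation}

After subtracting the contribution of its side information, $\rx_i$ holds $\Phi_{\p{p}}(\p{W}(\p{p}))$ for $\p{p}\in Q_i$, where
\[
\p{W}=\p{U}_i\p{X}_i+\sum_{j\text{ interferes with }i}\p{U}_j\p{X}_j .
\]
For each $j$ in this sum, $\p{V}_i^\tr\p{U}_j=\p{0}$. Moreover, by~\eqref{eq:geometry}, every coset of $\Vc_i$ lies in a coset of $\Hc_j$, so the entries of $\p{X}_j$ have low degree on it. Thus the restriction of $\p{W}$ to $Q_i$ lies in $\Wc_i$. The receiver can therefore decode if the linear map
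\[
\Psi_i:\Wc_i\to\Fb^{t|Q_i|},\qquad \p{W}\mapsto\big(\Phi_{\p{p}}(\p{W}(\p{p}))\big)_{\p{p}\in Q_i}
\]
is injective.

\begin{lemma}\label{lem:one}
For each $i$, there is a choice of the maps $\Phi_{\p{p}}$, defined over $\Fb_q$, for which $\Psi_i$ is injective.
\end{lemma}
\begin{proof}
Index the $b=q^m$ columns by the vectors $\p{v}\in\Vc_i$, and fix an information set $T'\subseteq\Vc_i$ for $\Vc_i$. Write $\p{p}\in Q_i$ as $\p{h}+\p{w}$ with $\p{h}\in T_i$ and $\p{w}\in\Vc_i$. For $\p{Z}\in\Fb^{n\times b}$, let $\Phi_{\p{p}}(\p{Z})$ list
\begin{itemize}
\item the $mb$ entries of $\p{V}_i^\tr\p{Z}$; and
\item for each $\p{v}$ with $\p{w}\in\p{v}+T'$, the $n-m$ coordinates of column $\p{v}$ of $(\p{I}-\p{U}_i\p{V}_i^\tr)\p{Z}$ in a fixed $\Fb_q$-basis of the null space of $\p{V}_i^\tr$.
\end{itemize}
There are exactly $|T'|=\rho_m b$ such vectors $\p{v}$, so the list has length $t$. The maps at points outside $Q_i$ are irrelevant.

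Suppose $\Psi_i(\p{U}_i\p{X}+\p{Y})=\p{0}$. The first part of the list gives $\p{X}=\p{0}$. By the second part, column $\p{v}$ of $\p{Y}$ vanishes on $\p{h}+\p{v}+T'$ for every $\p{h}\in T_i$. This is an information set for $\p{h}+\Vc_i$, so $\p{Y}=\p{0}$.
\end{proof}

It remains to serve all receivers with the same maps. Treat the matrix entries of all the $\Phi_{\p{p}}$ as indeterminates. Each $\Wc_i$ has a basis of $\Fb_q$-valued functions that does not depend on $\Fb$. By~\eqref{eq:dimension}, the matrix of $\Psi_i$ in this basis is square. Its determinant is a polynomial over $\Fb_q$, and it is non-zero by Lemma~\ref{lem:one}. The product of these $N$ polynomials takes a non-zero value at some point over a sufficiently large finite extension $\Fb$. For this choice every $\Psi_i$ is injective.

Finally, writing the symbols of $\Fb$ as vectors over $\Fb_q$ gives an $\Fb_q$-linear code with the same rate and locality. \hfill\IEEEQED

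\subsection{A Bound Independent of $N$ and $q$}

\begin{mainbox}
\begin{corollary}\label{cor:minrank}
In Theorem~\ref{thm:construction}, let $\beta_0\ge2$ and $0<\eta\le1$. Then
\[
\beta_G^*(1+\eta)\le(1+\eta)\,(n-m)!\,\Big(\frac{\beta_0-1}{\eta}\Big)^{\beta_0-1}.
\]
In particular, if $\kappa\ge2$ and $G$ has minrank at most $\kappa$ over some finite field, then
\[
\beta_G^*(1+\eta)\le2\,(\kappa^2/\eta)^{\kappa-1}.
\]
\end{corollary}
\end{mainbox}
\begin{proof}
By passing to extension fields we may take $q$ arbitrarily large. Put $\zeta=(\eta/(\beta_0-1))^{1/m}\le1$ and $d=\lfloor\zeta q\rfloor-1$. Then $\rho_m(d)\le((d+1)/q)^m\le\zeta^m$, so the locality in Theorem~\ref{thm:construction} is at most $1+\eta$. Since $d<q$,
\[
\rho_{n-m}(d)=\frac{\binom{d+n-m}{n-m}}{q^{n-m}}\ge\frac{((d+1)/q)^{n-m}}{(n-m)!}.
\]
As $q\to\infty$, the right side tends to $\zeta^{n-m}/(n-m)!$, and $\zeta^{n-m}=(\eta/(\beta_0-1))^{\beta_0-1}$. This proves the first bound. For the second, take $m=1$ and $n=\kappa$.
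\end{proof}

\section{The Limiting Trade-off}\label{sec:limit}

Theorem~\ref{thm:construction} approaches the bound of Theorem~\ref{thm:converse} when $n-m$ is close to $m$. We therefore need problems with rate just above $2$ and with large $\chi_f$.

Let $G_{m,q}$ have one vertex $i=(\Vc_i,\Hc_i)$ for each decomposition $\Fb_q^{2m+1}=\Vc_i\oplus\Hc_i$ with $\dim\Vc_i=m$. Message $j$ interferes with $i$ if $\Vc_i\subseteq\Hc_j$, and $\rx_i$ knows all the other messages except its own.

\begin{mainbox}
\begin{theorem}\label{thm:limit}
Let $q$ be a power of $2$ and $1+3/\sqrt m<r\le2$. The optimal trade-off of $G=G_{m,q}$, among all codes, satisfies
\begin{equation}\label{eq:sandwich}
\frac{r}{r-1+12/q}\le\beta_G^*(r)\le\frac{r}{r-1-3/\sqrt m}.
\end{equation}
For every $r>1$,
\[
\lim_{t\to\infty}\ \inf_{G:\,\chi_f\ge t}\ \beta_G^*(r)=\max\Big\{\frac{r}{r-1},\,2\Big\},
\]
and the trade-off of $G_{m,2^m}$ converges to this value as $m\to\infty$.
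\end{theorem}
\end{mainbox}

\subsection{Proof of Theorem~\ref{thm:limit}: Converse Part}

Put $\qn{a}=(q^a-1)/(q-1)$. The Grassmann graph has the $m$-dimensional subspaces of $\Fb_q^n$ as vertices, two being adjacent when they meet in dimension $m-1$. For $n\ge2m$ its eigenvalues are
\[
q^{j+1}\qn{m-j}\qn{n-m-j}-\qn{j},\qquad 0\le j\le m,
\]
and the eigenvalue with $j=0$ is simple~\cite[Theorem~9.3.3]{BCN}.

\begin{lemma}\label{lem:grassmann}
The problem $G_{m,q}$ has $\chi_f\ge q/4$.
\end{lemma}
\begin{proof}
Consider the bipartite inclusion graph between the subspaces of $\Fb_q^{2m+1}$ of dimensions $m$ and $m+1$. It has the same number $\nu$ of vertices on each side, and it is regular of degree $\Delta=\qn{m+1}$. If $\p{B}$ is its biadjacency matrix, then $\p{B}\p{B}^\tr-\Delta\p{I}$ is the adjacency matrix of the Grassmann graph. Since $\Delta-\qn{j}=q^j\qn{m+1-j}$, the eigenvalues of $\p{B}\p{B}^\tr$ are
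\[
q^j\qn{m+1-j}^2\le\Delta^2/q^j,\qquad 0\le j\le m .
\]
So the second singular value of $\p{B}$ is at most $\Delta/\sqrt q$.

Let $I$ be independent in the interference graph, and put $A=\{\Vc_i:i\in I\}$ and $B=\{\Hc_i:i\in I\}$. No member of $A$ is contained in a member of $B$. The expander mixing lemma gives
\[
\frac{\Delta|A||B|}{\nu}\le\frac{\Delta}{\sqrt q}\sqrt{|A||B|},
\]
and hence $|I|\le|A||B|\le\nu^2/q$.

Each $m$-dimensional subspace has $q^{m(m+1)}$ complements, and
\[
\nu\le q^{m(m+1)}\prod_{s\ge1}(1-q^{-s})^{-1}<4q^{m(m+1)}.
\]
Thus $N\ge\nu^2/4$, and (F2) completes the proof.
\end{proof}

Lemma~\ref{lem:grassmann} and~\eqref{eq:converse2} give the left side of~\eqref{eq:sandwich}. For arbitrary problems, the bound~\eqref{eq:converse2} tends to $r/(r-1)$ as $\chi_f\to\infty$. Also, $\beta_G^*(r)\ge2$ whenever $\chi_f>1$. Hence the limit in the theorem is at least $\max\{r/(r-1),2\}$.

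\subsection{Proof of Theorem~\ref{thm:limit}: Achievability Part}

Let the columns of $\p{V}_i$ be a basis of $\Vc_i$. Let $\p{U}_i^\tr$ be the matrix with null space $\Hc_i$ that satisfies $\p{U}_i^\tr\p{V}_i=\p{I}$. Then~\eqref{eq:linear} holds, so Theorem~\ref{thm:construction} applies with $n=2m+1$ and $\beta_0-1=1+1/m$.

\begin{lemma}\label{lem:rates}
If $q$ is even, then $\rho_{m+1}(d)\ge\rho_m(d+1)-2/\sqrt m$ for all $d\ge0$.
\end{lemma}
\begin{proof}
Put $S=\xi_1+\dots+\xi_m$. Since $\xi_{m+1}\le q-1$,
\[
\rho_m(d+1)-\rho_{m+1}(d)\le\Pr[\,d+1-q<S\le d+1\,].
\]
Write $\xi_s=(q/2)\varepsilon_s+\xi_s'$, where $\varepsilon_s$ is a uniform bit independent of $\xi'_s\in\{0,\dots,q/2-1\}$. Given all the $\xi'_s$, at most two values of $\sum_s\varepsilon_s$ place $S$ in this interval. Each has probability at most $2^{-m}\binom{m}{\lfloor m/2\rfloor}\le1/\sqrt m$.
\end{proof}

Put $\theta=(r-1)/(1+1/m)$. The assumption on $r$ gives
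\[
1>\theta\ge r-1-1/m>2/\sqrt m>q^{-m}=\rho_m(0).
\]
So there is a largest $d\ge0$ with $\rho_m(d)\le\theta$. For this $d$, the code of Theorem~\ref{thm:construction} has locality at most $r$. Since $\rho_m(d+1)>\theta$, Lemma~\ref{lem:rates} gives
\[
\rho_{m+1}(d)\ge\theta-2/\sqrt m\ge r-1-3/\sqrt m .
\]
This proves the right side of~\eqref{eq:sandwich}.

Now take $q=2^m$ and let $m\to\infty$. Then $\chi_f\to\infty$ by Lemma~\ref{lem:grassmann}, and $\beta_G^*(r)\to r/(r-1)$ for $1<r\le2$ by~\eqref{eq:sandwich}. For $r>2$ we have $2\le\beta_G^*(r)\le\beta_G^*(2)\to2$. \hfill\IEEEQED

\section{The Drop in Rate Beyond Unit Locality}\label{sec:gap}

The ratio $\beta_G^*(1)/\beta_G^*(r)$ never exceeds $N$. We now show that it can be almost this large when $r$ is any constant greater than one.

\begin{mainbox}
\begin{theorem}\label{thm:gap}
For every integer $\kappa\ge3$ and prime power $q$, there is a problem $G$ with $N=q^{\kappa-1}$ receivers such that, for all $0<\eta\le1$,
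\[
\beta_G^*(1)\ge\frac{N^{1-\frac{1}{\kappa-1}}}{36\ln^2N},\quad
\beta_G^*(1+\eta)\le2\Big(\frac{\kappa^2}{\eta}\Big)^{\kappa-1}.
\]
\end{theorem}
\end{mainbox}

The theorem follows from Corollary~\ref{cor:minrank}, the identity $\beta_G^*(1)=\chi_f$, and the next lemma.

\begin{lemma}\label{lem:random}
For $\kappa\ge3$ and every prime power $q$, there is a problem with $N=q^{\kappa-1}$ receivers, minrank at most $\kappa$ over $\Fb_q$, and $\chi_f\ge N/(36\,q\ln^2N)$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

We claim no novelty for the method behind Lemma~\ref{lem:random}. Graphs on point--hyperplane pairs were used for minrank by Peeters~\cite{Pee}, and the counting argument follows Alon and R\"odl~\cite{AlR}. Closely related graphs appear in the work of Brada\v{c} on Ramsey numbers~\cite{Bra}.

\begin{remark}\label{rem:scalar}
Suppose that a code of locality $r<2$ is obtained by time sharing scalar linear codes for $G$ or its induced subgraphs, as in~\cite[Section~VII]{NKLD}. Each receiver must decode at least $(2-r)M$ of its symbols from a single coded symbol each. Receivers that use the same coded symbol in this way know one another's messages, so they form an independent set of the interference graph. Choosing a coded symbol at random and applying (F1) gives $\beta\ge(2-r)\chi_f$. On the problems of Theorem~\ref{thm:gap}, with $\kappa$ large, the codes of Section~\ref{sec:construction} therefore outperform all such schemes by a factor $N^{1-\epsilon}$ at every fixed $r\in(1,2)$.
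\end{remark}

\section{Discussion}

For $1<r\le2$, the curve $1/r+1/\beta=1$ separates two regimes. Below it, an index code exists only if fractional coloring already has bounded rate. Above it, linear codes exist for problems on which fractional coloring is arbitrarily poor.

\subsection{Individual Problems}

Theorem~\ref{thm:limit} determines the lower envelope of all trade-off curves with large $\chi_f$, and the asymptotic curve of one family. For a particular $G$, Theorems~\ref{thm:converse} and~\ref{thm:construction} give bounds that need not meet. In particular, they do not determine the trade-off of a random side information graph at a fixed $r>1$.

\subsection{The Cost of Reducing Locality}

The bound in Corollary~\ref{cor:minrank} grows exponentially with the minrank. It is most useful over large fields, since grouping receivers by their decoding vector already gives $\chi_f\le q^\kappa$. We do not know whether a bound polynomial in $\kappa$ and $1/\eta$ holds. For vector linear codes the bound depends on the codelength as well as the rate. It is also open whether $\beta_G^*(1+\eta)$ is bounded in terms of $\eta$ and the unconstrained broadcast rate of $G$ alone.

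\appendix[Proof of Lemma~\ref{lem:random}]

Let $\Pc$ contain one non-zero vector from each one-dimensional subspace of $\Fb_q^\kappa$, so that $N\le|\Pc|\le q^\kappa$. Choose $(\p{u}_i,\p{v}_i)$, $i\in[N]$, independently and uniformly among the pairs in $\Pc\times\Fb_q^\kappa$ with $\p{v}^\tr\p{u}\ne0$. There are at least $|\Pc|q^\kappa/2$ such pairs. Let $j$ interfere with $i$ exactly when $\p{v}_i^\tr\p{u}_j=0$. After rescaling each $\p{v}_i$, condition~\eqref{eq:linear} holds, so the minrank is at most $\kappa$.

For a non-empty $A\subseteq\Pc$, let $B(A)$ be the set of vectors that are orthogonal to fewer than $|A|/(2q)$ members of $A$. For a uniform $\p{v}\in\Fb_q^\kappa$, the events $\p{v}^\tr\p{u}=0$, $\p{u}\in A$, have probability $1/q$ and are pairwise independent. Chebyshev's inequality gives $|B(A)|\le4q^{\kappa+1}/|A|$. Hence, for each fixed $A$,
\begin{equation}\label{eq:container}
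\Pr\big[(\p{u}_i,\p{v}_i)\in A\times B(A)\big]\le\frac{8q}{|\Pc|}\le\frac{8q}{N}.
\end{equation}

For a sequence $\pi$ of vectors in $\Fb_q^\kappa$, let $A_\pi$ consist of the members of $\Pc$ that are orthogonal to no term of $\pi$. Let $I$ be a non-empty independent set, so that $\p{v}_i^\tr\p{u}_j\ne0$ for all $i,j\in I$. Start with $\pi$ empty. As long as some $i\in I$ has $\p{v}_i\notin B(A_\pi)$, append that $\p{v}_i$ to $\pi$. Each step multiplies $|A_\pi|$ by at most $1-1/(2q)$, and $A_\pi$ always contains $\p{u}_j$ for all $j\in I$. The process therefore stops after at most $L=2\kappa q\ln q$ steps. At that point, $(\p{u}_i,\p{v}_i)\in A_\pi\times B(A_\pi)$ for every $i\in I$.

There are at most $2q^{\kappa L}=2\exp(2\kappa^2q\ln^2q)$ sequences of length at most $L$. Put $s=\lceil16\kappa^2q\ln^2q\rceil$. Since $\kappa\ge3$ and $q\ge2$, we have $s\ge8e^2q$. Fix a sequence $\pi$ with $A_\pi\neq\emptyset$. By~\eqref{eq:container}, the probability that at least $s$ of the $N$ pairs fall in $A_\pi\times B(A_\pi)$ is at most
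\[
\binom Ns\Big(\frac{8q}{N}\Big)^s\le\Big(\frac{8eq}{s}\Big)^s\le e^{-s}.
\]
A union bound shows that, with positive probability, this happens for no such sequence. For this outcome every independent set has size at most
\[
s-1\le16\kappa^2q\ln^2q\le36\,q\ln^2N,
\]
where we used $\kappa\ln q\le\frac32\ln N$. Now apply (F2). \hfill\IEEEQED

\end{document}
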